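# A short proof of the regularity theory for almost minimizers of the thin obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all five main theorems of Jeon and Petrosyan on almost minimizers of the Signorini problem. The $C^{1,\beta}$ estimate follows from one comparison at two scales. The four free boundary theorems follow from one scale-invariant differential inequality for Almgren's frequency. No epiperimetric inequality is quoted and no bootstrap is needed.

## 1. Introduction

Let $n\ge2$, $\alpha>0$, $\Pi=\{x_n=0\}$, $B_r'=B_r\cap\Pi$ and $B_r^\pm=B_r\cap\{\pm x_n>0\}$. A *competitor* for $u$ in a ball $B$ is a function $v\in u+W^{1,2}_0(B)$ with $v\ge0$ on $B\cap\Pi$.

Throughout, $u\in W^{1,2}(B_1)$ is even in $x_n$, nonnegative on $B_1'$, and an *almost minimizer*:
$$
\int_{B_r(x)}|\nabla u|^2\le(1+r^\alpha)\int_{B_r(x)}|\nabla v|^2 \tag{1}
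$$
for every $B_r(x)\Subset B_1$ and every competitor $v$ in that ball. A *minimizer* is a function, nonnegative on $\Pi$ but not necessarily even, that satisfies (1) without the term $r^\alpha$.

The free boundary $\Gamma$ is the boundary in $B_1'$ of the contact set $\{u=0\}\cap B_1'$. A point of $\Gamma$ is *singular* if the contact set has $\mathcal H^{n-1}$-density zero there. For $x\in\Gamma$ and $0<r<1-|x|$, put
$$
H(r)=r^{1-n}\int_{\partial B_r(x)}u^2,\qquad D(r)=r^{2-n}\int_{B_r(x)}|\nabla u|^2,\qquad N(r)=\frac{D(r)}{H(r)}.
$$
Here $D>0$, since $u$ is not constant near $x$. Also $H>0$, since otherwise $0$ would be a competitor.

**Theorem.**

**(A)** *For $0<\beta<\frac{\alpha}{2(n+1+\alpha)}$ and $K\Subset B_1^\pm\cup B_1'$,*
$$\|u\|_{C^{1,\beta}(K)}\le C(n,\alpha,\beta,K)\|u\|_{W^{1,2}(B_1)}.$$

**(B)** *For $x\in\Gamma\cap B_{1/2}'$ and $r<r_0(n,\alpha)$,*
$$H(r)+D(r)\le C(n,\alpha)\|u\|^2_{W^{1,2}(B_1)}\,r^3.$$

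**(C)** *Let $x\in\Gamma$, $\kappa_0\ge2$ and $b=(n+2\kappa_0)/\alpha$. Then $\min\{N(r)/(1-br^\alpha),\kappa_0\}$ is nondecreasing for $r<\min\{1-|x|,b^{-1/\alpha}\}$. The limit $N_0(x)=N(0+)$ exists and belongs to $\{3/2\}\cup[2,\infty]$.*

*Write $\Gamma_\kappa=\{x\in\Gamma:N_0(x)=\kappa\}$.*

**(D)** *The set $\Gamma_{3/2}$ is relatively open in $\Gamma$. It is an $(n-2)$-dimensional manifold of class $C^{1,\tau}$, with $\tau=\tau(n,\alpha)>0$.*

**(E)** *A point with $N_0(x)=\kappa<\infty$ is singular if and only if $\kappa$ is an even integer. In that case $r^{-\kappa}u(x+r\,\cdot)$ converges to a nonzero harmonic polynomial $q_x$ as $r\to0$. Near $x$, the set $\Gamma_\kappa$ lies in a $C^{1,\log}$ manifold of dimension*
$$d(x)=\dim\{\xi\in\Pi:\ \partial_\xi q_x\equiv0\text{ on }\Pi\}\le n-2.$$
*Hence $\{x\in\Gamma_\kappa:d(x)=d\}$ is covered by countably many $C^{1,\log}$ manifolds of dimension $d$, and $\Gamma_\kappa$ by countably many of dimension $n-2$.*

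For $n\ge3$, the class $C^{1,\log}$ refers to the modulus $(\log\frac1r)^{-1/(n-2)}$. For $n=2$ the manifolds are points.

### Previous work

Parts (A)–(E) are Theorems A–E of Jeon and Petrosyan [JP], including their refined form of Theorem E. Their exponent in (A) is $\beta=\frac{\alpha}{4(2n+\alpha)}$, which lies in our range. Their work extends results of Anzellotti [An] for the unconstrained problem and of [AC, ACS, GP, CSV] for minimizers.

The later extensions to variable coefficients [JPS] and to the parabolic problem [JP2] follow the scheme of [JP], and I know of no simpler proof of (A)–(E). That scheme quotes the epiperimetric inequality of [GPS, FS] and, for singular points, the logarithmic epiperimetric inequality of Colombo, Spolaor and Velichkov [CSV]. Direct proofs of both inequalities are in [CSV]. For exact minimizers, Savin and Yu [SY] obtain a better logarithmic exponent by another method.

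### What is new

The contribution is the proof.

* For (A), [JP] prove excess-decay estimates for minimizers, using even and odd reflections and several layers of cases. We need no excess-decay estimate, and we treat all centers at once.
* For (B)–(E), inequality (6) below replaces the family of corrected Weiss energies and both quoted epiperimetric inequalities. We prove it in full.
* Inequality (6) is unchanged when $u$ is multiplied by a positive constant, so it controls the *relative* speed of the rescalings. One integration then gives sharp growth, nondegeneracy, uniqueness of blow-ups and their rate, at regular and singular points alike. This removes the growth estimate with a logarithmic loss, the bootstrap that repairs it, the dyadic summations, both nondegeneracy arguments and the $F_\sigma$ decomposition in [JP].
* Parts (D) and (E) follow from the same two-point estimate.

Several ideas are borrowed. Comparison with a replacement comes from [An], and two scales related by a power already appear in [JP]. Comparison with homogeneous extensions is due to Weiss [W]. The competitor in Lemma 3 and the decompositions in Lemma 5 are those of [CSV]; here one identity does the energy computation for both. A logistic inequality for the frequency was used for planar $Q$-valued minimizers in [DS, §5]. The length estimate in Section 6 is the Łojasiewicz–Simon argument [Si].

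### Quoted results

Besides basic facts on Sobolev spaces, harmonic functions and Campanato spaces, we use three classical results. All three are also used in [JP], and none concerns almost minimizers.

**(F1)** ([AC]; [PSU, Ch. 9].) A minimizer $h$ is continuous, superharmonic, and harmonic off $\{h=0\}\cap\Pi$. A minimizer in $B_1$ satisfies
$$\|h\|_{C^{1,1/2}(\overline{B^\pm_{1/2}})}\le C(n)\|h\|_{L^2(B_1)}.$$
This is usually stated for even $h$. The general case follows because the odd part of $h$ is harmonic and the even part is a minimizer.

**(F2)** ([ACS, GP]; [PSU, Ch. 9].) Let $q\ne0$ be an even minimizer in $\mathbb R^n$, homogeneous of degree $\kappa>1$. If $\kappa<2$, then $\kappa=3/2$ and $q=aU_\nu$, where $a>0$, $\nu\in\Pi$ is a unit vector, and
$$U_\nu(y)=\operatorname{Re}(y\cdot\nu+i|y_n|)^{3/2}.$$
If $\kappa$ is an even integer, then $q$ is a harmonic polynomial.

**(F3)** (Whitney's theorem with a modulus; [St, Ch. VI].) Let $K\subset\Pi$ be compact and let $\omega$ be a concave modulus of continuity. Suppose $V:K\to\Pi$ satisfies
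$$
|V(x)-V(z)|+\Big|V(z)\cdot\frac{x-z}{|x-z|}\Big|\le C\omega(|x-z|)\qquad(x\ne z\in K). \tag{2}
$$
Then there is $f\in C^{1,\omega}(\Pi)$ with $f=0$ and $\nabla f=V$ on $K$.

## 2. Regularity of $u$

**Lemma 1.** *Let $h$ be a minimizer in a ball $B_r(x)$ with arbitrary center. In $B_{r/16}(x)$, on either side of $\Pi$,*
$$
\sup|\nabla h|^2+r[\nabla h]_{C^{1/2}}^2\le C(n)\,r^{-n}\int_{B_r(x)}|\nabla h|^2 .
$$

*Proof.* By scaling, take $r=1$. If $h$ has no zero on $\Pi\cap B_{1/8}(x)$, it is harmonic in $B_{1/8}(x)$ and the claim is standard.

Otherwise let $z$ be such a zero, let $B=B_{1/2}(z)$, and let $m$ be the mean of $h$ on $B$. Superharmonicity gives $m\le h(z)=0$, so $h-m\ge|m|$ on $B\cap\Pi$. The trace and Poincaré inequalities give $|m|\le C\|\nabla h\|_{L^2(B)}$, and hence $\|h\|_{L^2(B)}\le C\|\nabla h\|_{L^2(B)}$. Now apply (F1) in $B$, noting that $B_{1/8}(x)\subset B_{1/4}(z)$. ∎

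**Proof of (A).** By symmetry we may take $K=\overline{B_R^+}$ with $R<1$. For $x\in K$, put
$$
A(r)=r^{-n}\int_{B_r(x)}|\nabla u|^2,\qquad 
\Omega(r)=\min_{p\in\mathbb R^n}r^{-n}\int_{B_r(x)\cap\{y_n>0\}}|\nabla u-p|^2 .
$$
Let $\sigma=\alpha/(n+1)$, and fix $r_0<1-R$ with $r_0^\sigma\le1/16$. For $r\le r_0$, let $h$ be the competitor of least energy in $B_r(x)$. It satisfies $\int\nabla h\cdot\nabla(u-h)\ge0$. Therefore, by (1),
$$
\int_{B_r(x)}|\nabla(u-h)|^2\le\int_{B_r(x)}\big(|\nabla u|^2-|\nabla h|^2\big)\le r^{n+\alpha}A(r).
$$
Take $\rho=r^{1+\sigma}$, so that $\rho^{-n}r^{n+\alpha}=\rho/r=r^\sigma$. Writing $u=h+(u-h)$ in $B_\rho(x)$ and using Lemma 1, we get
$$
A(r^{1+\sigma})\le C_0A(r),\qquad \Omega(r^{1+\sigma})\le C_0\,r^\sigma A(r),\qquad C_0=C_0(n).
$$

Every $\rho\le r_0$ equals $r^{(1+\sigma)^k}$ for some $r\in(r_0^{1+\sigma},r_0]$ and some integer $k\ge0$ with $(1+\sigma)^k\le C\log\frac1\rho$. Iterating the first inequality gives $A(\rho)\le C(\log\frac1\rho)^C\|\nabla u\|^2_{L^2(B_1)}$. The second then gives, for small $\rho$,
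$$
\Omega(\rho)\le C\rho^{\sigma/(1+\sigma)}\big(\log\tfrac1\rho\big)^C\|\nabla u\|_{L^2(B_1)}^2 .
$$
Since $\frac{\sigma}{1+\sigma}=\frac{\alpha}{n+1+\alpha}>2\beta$, Campanato's criterion in $B_R^+$ proves (A). ∎

From now on, derivatives on $\Pi$ are taken from above.

**Lemma 2.** *We have $\partial_nu=0$ on $\{u>0\}\cap B_1'$. On $\Gamma$, both $u$ and $\nabla u$ vanish.*

*Proof.* Let $x\in B_1'$ with $u(x)>0$. By (A), the functions $(u(x+ry)-u(x))/r$ converge in $W^{1,2}(B_1)$ to $\ell(y)=\nabla'u(x)\cdot y'+\partial_nu(x)|y_n|$.

For $\varphi\in C_c^\infty(B_1)$ and small $r$, the function $u+r\varphi((\cdot-x)/r)$ is a competitor in $B_r(x)$. Letting $r\to0$ in (1) gives $\int|\nabla\ell|^2\le\int|\nabla(\ell+\varphi)|^2$. So $\ell$ is harmonic, and $\partial_nu(x)=0$.

A point of $\Gamma$ is a limit of such points $x$. It is also a zero, hence a minimum, of $u|_\Pi$. ∎

## 3. The frequency inequality

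Let $S=\partial B_1$ and $S'=S\cap\Pi$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(S)$. For $f\in W^{1,2}(S)$, with tangential gradient $\nabla f$, put
$$
Q_\kappa(f)=\|\nabla f\|^2-\kappa(\kappa+n-2)\|f\|^2 .
$$
Recall that spherical harmonics of degree $j$ have eigenvalue $j(j+n-2)$.

**Definition.** Let $0<\kappa<\lambda$. A function $c\in W^{1,2}(S)$ *splits at* $(\kappa,\lambda)$ if $c=g+\psi$ with $g,\psi\in W^{1,2}(S)$ and
$$
g\ge0\text{ on }S',\qquad Q_\kappa(g)\le0\le Q_\lambda(\psi).
$$

Fix $x\in\Gamma$ and let $c(\theta)=c_r(\theta)=u(x+r\theta)$. A dot denotes $r\frac{d}{dr}$. By (A), the maps $D$, $H$ and $r\mapsto c_r\in L^2(S)$ are $C^1$. We have
$$H=\|c\|^2,\qquad \dot H=2\langle c,\dot c\rangle,\qquad \dot D=(2-n)D+\|\nabla c\|^2+\|\dot c\|^2.$$
Therefore
$$
\dot N=\frac{\|\nabla c\|^2}{\|c\|^2}-N(N+n-2)+E^2,\qquad E:=\frac{\|\dot c-Nc\|}{\|c\|}. \tag{3}
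$$

**Lemma 3.** *Suppose that $c_r$ splits at $(\kappa,\lambda)$, or that $\kappa=\lambda>0$. Put $m=n-2+\kappa+\lambda$. Then*
$$
\frac{\|\nabla c\|^2}{\|c\|^2}\ge m(1-r^\alpha)N-\kappa\lambda. \tag{4}
$$

*Proof.* If $\kappa=\lambda$, take $g=0$ and $\psi=c$. In both cases define
$$v(\rho\theta)=\rho^\kappa g(\theta)+\rho^\lambda\psi(\theta)\qquad(0<\rho\le1,\ \theta\in S).$$
Then $v=c$ on $S$, and $v=(\rho^\kappa-\rho^\lambda)g+\rho^\lambda c\ge0$ on $B_1'$. So (1) gives $(1-r^\alpha)D\le\int_{B_1}|\nabla v|^2$.

In polar coordinates,
$$
\int_{B_1}\nabla(\rho^{a_1}f_1)\cdot\nabla(\rho^{a_2}f_2)=\frac{\langle\nabla f_1,\nabla f_2\rangle+a_1a_2\langle f_1,f_2\rangle}{n-2+a_1+a_2}.
$$
Expanding $|\nabla v|^2$ with this formula yields the identity
$$
m\int_{B_1}|\nabla v|^2=\|\nabla c\|^2+\kappa\lambda\|c\|^2+(\lambda-\kappa)\Big[\frac{Q_\kappa(g)}{n-2+2\kappa}-\frac{Q_\lambda(\psi)}{n-2+2\lambda}\Big]. \tag{5}
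$$
The last term is nonpositive. Divide by $H=\|c\|^2$. ∎

Inserting (4) into (3) gives our main inequality. *If $c_r$ splits at $(\kappa,\lambda)$, or if $\kappa=\lambda>0$, then*
$$
\boxed{\ \dot N\ge(N-\kappa)(\lambda-N)+E^2-(n-2+\kappa+\lambda)Nr^\alpha.\ } \tag{6}
$$
The choice $\kappa=\lambda=N(r)$ is always allowed, and gives
$$
\dot N\ge E^2-(n-2+2N)Nr^\alpha. \tag{7}
$$

**Monotonicity in (C).** Let $\tilde N=N/(1-br^\alpha)$. Wherever $\tilde N\le\kappa_0$, inequality (7) gives
$$r(\log\tilde N)'\ge\big(\alpha b-(n-2+2\kappa_0)\big)r^\alpha>0.$$
So $\min\{\tilde N,\kappa_0\}$ is nondecreasing. Since $\kappa_0$ is arbitrary, $N_0(x)\in[0,\infty]$ exists. Taking $\kappa_0=\max\{\kappa,2\}$, we also see that
$$
N_0(x)\ge\kappa\iff N(r)\ge\kappa(1-br^\alpha)\ \text{ for all }0<r<1-|x|. \tag{8}
$$
In particular, $\{N_0\ge\kappa\}$ is closed in $\Gamma$.

**Lemma 4.** *Suppose $\kappa=N_0(x)<\infty$, and let $u_r=u(x+r\,\cdot)/\sqrt{H(r)}$. Every sequence $r\to0$ has a subsequence along which $u_r\to q$ in $L^2(S)$ and in $C^1_{\rm loc}(B_1^\pm\cup B_1')$. The limit $q$ is a nonzero, even, $\kappa$-homogeneous minimizer, and $\kappa>1$.*

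*Proof.* We have $\|u_r\|=1$ and $\int_{B_1}|\nabla u_r|^2=N(r)$, so the $u_r$ are bounded in $W^{1,2}(B_1)$. They satisfy (1), with the better factor $1+(r\rho)^\alpha$ on balls of radius $\rho$. Compactness of the trace and (A) give the convergence, and $\|q\|=1$.

Let $v$ be a competitor for $q$ with $v-q$ compactly supported in $B_1$. Let $\chi\in C_c^\infty(B_1;[0,1])$ equal $1$ on that support. Then $\chi v+(1-\chi)u_r$ is a competitor for $u_r$ and tends to $v$ in $W^{1,2}_{\rm loc}$. Hence $q$ is a minimizer.

By (7), $\int_0E^2\,dr/r<\infty$. So for $s<1$,
$$
\int_{B_s}\big|y\cdot\nabla u_r-N(r|y|)u_r\big|^2dy\le C\sup_{B_s}u_r^2\int_0^rE(t)^2\frac{dt}t\longrightarrow0 .
$$
Thus $y\cdot\nabla q=\kappa q$, and we extend $q$ to $\mathbb R^n$ by homogeneity. Lemma 2 gives $q(0)=0$ and $\nabla q(0)=0$, so $\kappa>1$. ∎

By (F2), either $N_0(x)=3/2$ or $N_0(x)\ge2$. **This completes the proof of (C).**

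## 4. Traces split

**Lemma 5.** *Let $c\in W^{1,2}(S)$ be nonzero, even in $x_n$, and nonnegative on $S'$.*

(a) *The function $c$ splits at $(3/2,2)$.*

(b) *Let $\kappa$ be a positive even integer and $\gamma=1-2/n$. There is $\varepsilon=\varepsilon(n,\kappa)\in(0,1)$ with the following property. If $Q_\kappa(c)\ge w\|c\|^2$ and $0<w\le1$, then $c$ splits at $(\kappa,\kappa+\varepsilon w^\gamma)$.*

*Proof.* (a) Let $k=|x_n|^{3/2}$. The vector $\int_Sc\,\theta$ lies in $\Pi$, and $\int_SU_\nu\,\theta=\int_{B_1}\nabla U_\nu$ is a positive multiple of $\nu$. Also $\int_Sk\,\theta=0$ and $\int_Sk>0$. We can therefore choose $a\ge0$, $\nu$ and $t\in\mathbb R$ so that, with
$$g=aU_\nu+tk,$$
the function $\psi=c-g$ is orthogonal to all affine functions. Then $Q_2(\psi)\ge0$, and $g=aU_\nu\ge0$ on $S'$.

Integration by parts on the two hemispheres shows that the bilinear form of $Q_{3/2}$ satisfies $Q_{3/2}(U_\nu,f)=-2\int_{S'}f\,\partial_nU_\nu$. This vanishes for $f=U_\nu$ and for $f=k$. Hence, with $\Delta$ the Laplacian of $\mathbb R^n$,
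$$Q_{3/2}(g)=t^2Q_{3/2}(k)=-t^2\int_Sk\,\Delta k=-\tfrac34t^2\int_S|x_n|\le0 .$$

(b) Normalize $\|c\|=1$. Write $c=P+\phi$, where $P$ is the projection onto spherical harmonics of degree at most $\kappa$. Put $T=Q_\kappa(\phi)$. Then
$$T\ge Q_\kappa(c)\ge w,\qquad\|\phi\|^2_{W^{1,2}(S)}\le CT,\qquad\|P\|_{C^1(S)}\le C.$$
Let $M=\max_{S'}\max\{-P,0\}$. If $M>0$, then $\phi\ge-P\ge M/2$ on a subset of $S'$ of $\mathcal H^{n-2}$-measure at least $M^{n-2}/C$. So the trace inequality gives
$$M^n\le C\int_{S'}\phi^2\le CT .$$

The polynomial $Z=\sum_{j\ge0}\frac{(-1)^j}{(2j)!}x_n^{2j}\Delta^j|x'|^\kappa$ is harmonic, homogeneous of degree $\kappa$, and equal to $1$ on $S'$. Set
$$g=P+MZ,\qquad\psi=\phi-MZ.$$
Then $g\ge0$ on $S'$, $Q_\kappa(g)\le0$ and $Q_\kappa(\psi)=T$. Moreover,
$$\|\psi\|^2\le C(T+T^{2/n})\le Cw^{-\gamma}T.$$
For $\lambda=\kappa+\varepsilon w^\gamma$ and small $\varepsilon$, it follows that
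$$
Q_\lambda(\psi)=T-(\lambda-\kappa)(n-2+\kappa+\lambda)\|\psi\|^2\ge(1-C\varepsilon)T\ge0.\qquad∎
$$

For $\kappa=3/2$ we set $\gamma=0$ and $\varepsilon=1/2$. By (a), statement (b) then holds for this $\kappa$ too. From now on,
$$\delta=\min\{\alpha/2,\,1/4\}.$$

## 5. Optimal growth

**Proof of (B).** Here $C$ and the small radius $r_0\le1/4$ depend only on $n$ and $\alpha$, and $r\le r_0$. Put
$$G=r^{-3}H,\qquad w=N-\tfrac32,\qquad s=\frac{\langle c,\dot c\rangle}{\|c\|^2}-\tfrac32.$$
Then $\dot G=2sG$, and $E\ge|s-w|$ by Cauchy–Schwarz. By (C) and (8), $w\ge-Cr^\alpha$.

By Lemma 5(a), we may use (6) with $(\kappa,\lambda)=(3/2,2)$. It gives $\dot w\ge w/2+s^2-2sw-CNr^\alpha$, and hence
$$
\dot w+2sw-\delta w\ge s^2+\big(\tfrac12-\delta-Cr^\alpha\big)w-Cr^\alpha\ge s^2-Cr^\alpha .
$$
The function $\Phi=G(1+r^{-\delta}w)$ satisfies $\Phi\ge G/2$ and
$$
\dot\Phi=G\big[2s+r^{-\delta}(\dot w+2sw-\delta w)\big]\ge G\big[2s+r^{-\delta}s^2-Cr^{\alpha-\delta}\big]\ge-Cr^\delta\Phi .
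$$
The last step uses $2s+r^{-\delta}s^2\ge-r^\delta$ and $\alpha-\delta\ge\delta$.

Integrating, and using the trace inequality at radius $r_0$, we get
$$\Phi(r)\le C\Phi(r_0)\le C\|u\|^2_{W^{1,2}(B_1)}.$$
Finally, $r^{-3}H=G\le2\Phi$ and $r^{-3}D=\frac32G+r^\delta(\Phi-G)\le4\Phi$. ∎

## 6. Convergence of the rescalings

Let $\kappa$ be $3/2$ or a positive even integer, with $\gamma$ and $\varepsilon$ as in Section 4. Put $\tau=\min\{\delta,\varepsilon\}/8$. For small $r$, define the concave modulus
$$
\omega(r)=\begin{cases}r^\tau&\text{if }\gamma=0,\\[2pt] (\log\frac1r)^{-1/(n-2)}&\text{if }\gamma>0.\end{cases}
$$

**Proposition 6.** *Let $x_0\in\Gamma_\kappa$. For small $s>0$, the compact set*
$$K=\{x\in\Gamma:\ |x-x_0|\le s,\ N_0(x)\ge\kappa\}$$
*is contained in $\Gamma_\kappa$. For each $x\in K$ there is an even $\kappa$-homogeneous minimizer $q_x$ such that, for small $r$,*
$$
C^{-1}\le\|q_x\|\le C,\qquad\|r^{-\kappa}u(x+r\,\cdot)-q_x\|\le C\omega(r). \tag{9}
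$$
*The constant $C$ and the range of $r$ are uniform on $K$.*

*Proof.* Let $x\in\Gamma$ with $N_0(x)\ge\kappa$, and put
$$F=N-\kappa+r^\delta.$$
We work with $r\le r_1$, where $r_1$ is small and independent of $x$. Since $\delta<\alpha$, (8) gives $F>0$ and $|N-\kappa|\le F$. Fix $\eta\in(0,1)$ with $\eta^{1-\gamma}\le\varepsilon/2$.

*Step 1. Wherever $F\le\eta$, we have*
$$
\dot F\ge E^2+2\tau F^{1+\gamma}. \tag{10}
$$
At such a radius $N\le\kappa+1$. So the error terms in (7), and in (6) for $\lambda\le\kappa+1$, are at most $Cr^\alpha\le\delta r^\delta/2$. Note that $\dot F=\dot N+\delta r^\delta$.

If $F\le2r^\delta$, then (7) gives $\dot F\ge E^2+\delta r^\delta/2\ge E^2+\delta F/4$, which implies (10).

If $F>2r^\delta$, then $N-\kappa\ge F/2$. Inequality (4) with $\lambda=\kappa$ gives
$$
\frac{Q_\kappa(c)}{\|c\|^2}\ge(n-2+2\kappa)(N-\kappa-Nr^\alpha)\ge3\Big(\frac F2-Nr^\alpha\Big)\ge F .
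$$
By Lemma 5, $c$ splits at $(\kappa,\lambda)$ with $\lambda=\kappa+\varepsilon F^\gamma$. Moreover, $\lambda-N\ge\varepsilon F^\gamma-F\ge\varepsilon F^\gamma/2$. So (6) gives $\dot F\ge E^2+\varepsilon F^{1+\gamma}/4$, which again implies (10).

*Step 2. Decay of $F$.* Decrease $r_1$ so that $r_1<1-|x_0|$ and $F(r_1)<\eta$ at $x_0$. By continuity, the same holds at every $x\in K$ if $s$ is small. Since $\dot F>0$ wherever $F\le\eta$, we have $F<\eta$ on all of $(0,r_1]$.

Integrating (10) gives $F\le(r/r_1)^{2\tau}$ if $\gamma=0$, and $F^{-\gamma}\ge2\tau\gamma\log(r_1/r)$ if $\gamma>0$. In the latter case $\frac{1-\gamma}{2\gamma}=\frac1{n-2}$. In both cases, for small $r$,
$$F(r)^{(1-\gamma)/2}\le C\omega(r).$$
In particular, $N_0(x)=\kappa$.

*Step 3. Finite relative length.* Let $\tilde c_r=r^{-\kappa}c_r$. By (10) and $F\le1$,
$$
\frac{\|\dot{\tilde c}\|}{\|\tilde c\|}=\frac{\|\dot c-\kappa c\|}{\|c\|}\le E+F\le\frac{E^2+2F^{1+\gamma}}{F^{(1+\gamma)/2}}\le\frac{C\dot F}{F^{(1+\gamma)/2}} .
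$$
Therefore
$$
\int_0^r\frac{\|\dot{\tilde c}_\rho\|}{\|\tilde c_\rho\|}\,\frac{d\rho}\rho\le CF(r)^{(1-\gamma)/2}\qquad(r\le r_1). \tag{11}
$$
This bounds the total variation of $\log\|\tilde c_r\|$. Since $\|\tilde c_{r_1}\|$ is a positive continuous function of $x\in K$, we get $C^{-1}\le\|\tilde c_r\|\le C$ for all $r\le r_1$.

Now (11) shows that $\tilde c_r$ converges in $L^2(S)$ to a limit $q_x$ satisfying (9). Since $\tilde c_r/\|\tilde c_r\|$ is the trace of $u_r$, Lemma 4 shows that $q_x$ is the trace of an even $\kappa$-homogeneous minimizer. ∎

## 7. The free boundary

Keep $x_0$ and $K$ as in Proposition 6, with $s$ small. Integrating (9) over spheres gives
$$\|r^{-\kappa}u(x+r\,\cdot)-q_x\|_{L^2(B_2)}\le C\omega(r).$$
Let $x\ne z$ be points of $K$, and put $r=|x-z|$ and $\xi=(x-z)/r$. Since $u(x+ry)=u(z+r(y+\xi))$, the triangle inequality gives the two-point estimate
$$
\|q_x-q_z(\cdot+\xi)\|_{L^2(B_1)}\le C\omega(r). \tag{12}
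$$

**Proof of (D).** Let $\kappa=3/2$. By (C), $K=\Gamma\cap\overline{B_s(x_0)}$. Since $K\subset\Gamma_{3/2}$, the set $\Gamma_{3/2}$ is relatively open. By (F2) and (9), $q_x=a_xU_{\nu_x}$ with $a_x\ge1/C$.

The function in (12) is harmonic in $B_1^+$. So at $p=e_n/2$,
$$|\nabla q_x(p)-\nabla q_z(p+\xi)|\le C\omega(r).$$
For $y_n>0$, write $y\cdot\nu+iy_n=\varrho e^{i\vartheta}$ with $0<\vartheta<\pi$. Then
$$\nabla U_\nu(y)=\tfrac32\varrho^{1/2}\big(\cos\tfrac\vartheta2\;\nu-\sin\tfrac\vartheta2\;e_n\big).$$
Both gradients above therefore have length at least $1/C$, so their directions differ by at most $C\omega(r)$.

The angle for the first gradient is $\pi/2$. The angle $\vartheta$ for the second satisfies $\cot\vartheta=2\nu_z\cdot\xi\in[-2,2]$. Comparing the $e_n$-components of the two directions gives $|\vartheta-\pi/2|\le C\omega(r)$, and hence $|\nu_z\cdot\xi|\le C\omega(r)$. Comparing the remaining components gives $|\nu_x-\nu_z|\le C\omega(r)$.

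Thus $V(x)=\nu_x$ satisfies (2). Translate so that $x_0=0$, and put $\nu=\nu_{x_0}$. By (F3) and the implicit function theorem, $\Gamma$ is contained near $0$ in a $C^{1,\tau}$ graph over $\Pi\cap\nu^\perp$.

It remains to show that $\Gamma$ fills this graph. By the $C^1$ convergence in Lemma 4, there is an arbitrarily small $t>0$ with $u(t\nu)>0$ and $\partial_nu(-t\nu)<0$. By continuity and Lemma 2,
$$u(y+t\nu)>0=u(y-t\nu)\qquad\text{for all small }y\in\Pi\cap\nu^\perp.$$
The segment joining these two points meets $\Gamma$, and it can do so only at the point of the graph over $y$. ∎

**Proof of (E).** We use the fact that a nonzero harmonic polynomial, even in $x_n$, cannot vanish identically on $\Pi$, since its Cauchy data would then vanish.

Let $\kappa$ be an even integer. By (F2), each $q_x$ is a harmonic polynomial of degree $\kappa$. Its restriction to $\Pi$ is nonconstant, so $d(x)\le n-2$.

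For each tangential derivative $\partial^\mu$ of order $\kappa-1$, define $V_\mu(x)\in\Pi$ by $\partial^\mu q_x(y)=V_\mu(x)\cdot y$ for $y\in\Pi$. Applying $\partial^\mu$ to the polynomial in (12) gives, on $\Pi$, the affine function
$$\big(V_\mu(x)-V_\mu(z)\big)\cdot y-V_\mu(z)\cdot\xi .$$
All norms on polynomials of degree at most $\kappa$ are equivalent, so $V_\mu$ satisfies (2). By (F3), there are $f_\mu\in C^{1,\omega}(\Pi)$ with $f_\mu=0$ and $\nabla f_\mu=V_\mu$ on $K$.

A vector $\zeta\in\Pi$ is orthogonal to every $V_\mu(x_0)$ exactly when $\partial_\zeta q_{x_0}\equiv0$ on $\Pi$. So we can select $n-1-d(x_0)$ of the $f_\mu$ with independent gradients at $x_0$. Near $x_0$, their common zero set is a $C^{1,\omega}$ graph of dimension $d(x_0)$ containing $\Gamma_\kappa$. The zero set of just one of them is such a graph of dimension $n-2$. The covering statements follow by taking countable subcovers.

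Finally, we characterize singular points. Let $N_0(x)=\kappa<\infty$. If $\kappa$ is an even integer, then $u_r\to q_x/\|q_x\|$ locally uniformly in $B_1$, and $q_x\ne0$ almost everywhere on $\Pi$. Hence $\mathcal H^{n-1}(\{u_r=0\}\cap B_1')\to0$, so $x$ is singular.

Conversely, let $x$ be singular and let $q$ be a limit as in Lemma 4. By Lemma 2, $\partial_nu_r\to0$ in measure on $B_1'$, so $\partial_nq=0$ on $\Pi$. Thus $q$ is harmonic in $\mathbb R^n$, and hence a homogeneous polynomial. It is nonnegative and not identically zero on $\Pi$, so its degree $\kappa$ is even. ∎
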